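# Mass ratio and hyperbolicity in the classical Coulomb three-body problem in collinear eZe configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two electrons and a nucleus of charge $Z\ge1$ and finite mass are considered in collinear eZe configuration at negative energy. Sano conjectured that all periodic orbits are hyperbolic once the nucleus-to-electron mass ratio $\xi$ exceeds a critical value $\xi_c(Z)$. The conjecture is proved, with $\xi_c(Z)\le1000Z$. This covers H$^-$, He, Li$^+$, Be$^{2+}$, … with their actual masses. Linear growth in $Z$ is necessary: $\liminf_{Z\to\infty}\xi_c(Z)/Z\ge\kappa_*$, where $\kappa_*$ is an explicit constant between $8.3$ and $8.4$. It is also shown that the winding number on the triple collision manifold drops to its minimum at a unique mass ratio $\xi_*(Z)<12Z$, that $\xi_*(Z)/Z\to\kappa_*$, and that every collision word is admissible for $\xi>\xi_*(Z)$.

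## 1. Introduction

The semiclassical theory of the helium atom rests on its classical periodic orbits. The collinear eZe configuration, in which the nucleus lies between the electrons, has a special place in this theory. Its periodic orbits were found numerically to be unstable and to obey a binary code, and the trace formula (Gutzwiller, 1990) gave good energy levels for He (Ezra et al., 1991) and H$^-$ (Gaspard and Rice, 1993). For an infinitely heavy nucleus, completeness of the code was deduced from the structure of the zero-energy flow (Bai, Gu and Yuan, 1998; see also Lee, Tanner and Choi, 2004). More recently, periodic orbits were constructed by shooting (Zhao, 2023) and classified for an averaged electron interaction (Ye, 2026).

A real nucleus recoils. The recoil term is unbounded at collisions and the energy surface is not compact, so structural stability does not carry results from infinite to finite mass. Sano (2003) studied the finite mass problem numerically. He observed tori for a small mass ratio $\xi$ and none for a large one, and related the change to the flow on the triple collision manifold (TCM). He called the system *hyperbolic* if all its periodic orbits are hyperbolic, and conjectured that this holds for all $\xi$ above some critical value. We denote the least such value by $\xi_c(Z)$. We know of no earlier proof that it is finite.

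In this paper we prove the following for real $Z\ge1$.

1. If $\xi\ge1000Z$, every periodic orbit is hyperbolic, and every compact invariant set is uniformly hyperbolic (Property 4.4).
2. If $0<\kappa<\kappa_*$, the system with $\xi=\kappa Z$ has a non-hyperbolic periodic orbit for all large $Z$ (Property 4.2).
3. The transition on the TCM occurs at a unique value $\xi_*(Z)<12Z$, and $\xi_*(Z)/Z\to\kappa_*$. Above $\xi_*(Z)$ there is no inadmissible word (Properties 3.1, 3.2 and 4.1).

For the first result we construct a quadratic form which increases along the linearized flow. The method is due to Lewowicz (1980) and Wojtkowski (1985), and our form is modelled on the energy–momentum form for falling balls (Wojtkowski, 1990). The work lies in making it both increasing and continuous through collisions when the nucleus moves. No numerical integration is used.

The paper is organized as follows. In §2 we introduce coordinates and bound the velocities. The TCM is studied in §3. In §4 we treat the symbolic dynamics and the stability of periodic orbits. Physical systems are discussed in §5, and §6 is a summary. The Appendix contains the estimates needed in §4.2.

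## 2. Hamiltonian and regularization

Let $Q_1,Q_2\ge0$ be the distances of the electrons from the nucleus, and put $\Sigma=Q_1+Q_2$. After scaling and removal of the centre of mass (Sano, 2003),

$$
H=\frac{P_1^2+P_2^2}{2}+\frac{(P_1-P_2)^2}{2\xi}-\frac1{Q_1}-\frac1{Q_2}+\frac1{Z\Sigma}=-1. \tag{1}
$$

Double collisions are regularized by the Levi-Civita transformation $Q_i=q_i^2$, $P_i=p_i/(2q_i)$, $dt=Q_1Q_2\,ds$. The new Hamiltonian $Q_1Q_2(H+1)$ is analytic away from the triple collision, also in $1/\xi$ and $1/Z$. Periodic orbits and compact invariant sets refer to this flow, with the triple collision removed. The collision $Q_i=0$ is labelled by the symbol $i$.

We use the parameters

$$
\delta=\frac1{\xi+1},\qquad m=\frac{\xi}{\xi+2}=\frac{1-\delta}{1+\delta},\qquad \epsilon=\frac1Z,\qquad \eta=\frac\epsilon4,\qquad g=\frac1{1-\eta}.
$$

On each side of the *diagonal* $Q_1=Q_2$ we take the Jacobi coordinates

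$$
X=(1+\delta)\min Q_i,\qquad Y=\max Q_i+\delta\min Q_i,\qquad x=X/Y\in[0,1].
$$

Then $\Sigma=mX+Y$. After constant rescalings of time and action, the Lagrangian is

$$
L=\tfrac12(m\dot X^2+\dot Y^2)+U,\qquad U=\frac{g}{(1+\delta)^2}\Big(\frac1{Q_1}+\frac1{Q_2}-\frac\epsilon\Sigma\Big).
$$

The equations of motion are $\ddot X=-\Omega(x)/Y^2$ and $\ddot Y=-\omega(x)/Y^2$, where

$$
\omega=g(A^2-\eta B^2),\qquad \Omega=g\Big(\frac{x^{-2}-\delta A^2}{1-\delta}-\eta B^2\Big),
$$

$$
A=\frac1{1+\delta(1-x)},\qquad B=\frac2{1+x+\delta(1-x)}.
$$

On the diagonal, $\omega=\Omega=1$ and $YU=1+m$. The velocity $\dot Y$ is continuous at double collisions. When the diagonal is crossed, it is replaced by

$$
\dot Y_{\rm new}=\delta\dot Y+(1-\delta)\dot X. \tag{2}
$$

Crossings are transverse, since an orbit tangent to the diagonal stays on it and ends in triple collision.

A prime denotes $d/dx$. We write $\omega_0,\Omega_0$ for the functions with $\delta=0$.

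**Property 2.1:** For $0<x\le1$,

$$
0<\omega\le\omega_0\le1,\qquad 0<\omega'\le\omega_0'+2g\delta,\qquad \Omega\ge\Omega_0\ge x^{-2}.
$$

If $\xi\ge1$, then also $m\Omega\le\Omega_0$.

*Proof.* Since $4\eta\le1$, the quantity $A^2-\eta B^2$ is positive and decreases with $\delta$. The bounds on $\omega'=g[2\delta A^3+\eta(1-\delta)B^3]$ and the lower bounds on $\Omega$ follow from $A\le1$ and $B\le2/(1+x)$. Finally, $(mx^2\Omega)'=-x\omega'$. Integration from $x$ to $1$ gives

$$
mx^2\Omega\le x^2\Omega_0-(1-m)+g\delta,
$$

and $g\delta\le1-m$ for $\xi\ge1$. ∎

We introduce the scaled velocities $v=\sqrt Y\,\dot Y$ and $w=\sqrt Y\,\dot X$, and put

$$
W(x)^2=\frac{2g}{m^2}\Big(\frac1x-\frac{2\eta}{1+x}\Big)\ \ge\ W(1)^2=\frac2{m^2}. \tag{3}
$$

**Property 2.2:** If $v>\sqrt2$ at some time, the orbit never returns to the diagonal and $Y\to\infty$. If $\xi\ge1$, every bounded orbit defined for all time satisfies $|v|\le\sqrt2$ and $|w|\le W(x)$.

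*Proof.* The derivative of $\dot Y^2/2-1/Y$ is $(1-\omega)\dot Y/Y^2$. Hence $v>\sqrt2$ persists off the diagonal, with $\dot Y$ bounded below by a positive constant. Arrival at the diagonal would require $w\ge v>\sqrt2$, which makes the total energy positive. This proves the first statement and, by time reversal, the bound on $v$.

By (2), a bounded orbit therefore arrives at the diagonal with $w\le\sqrt2/m$. Consider

$$
E_X=\frac{m^2}2\dot X^2-\frac gX+\frac{2g\eta}{X+Y}=\frac{m^2}{2Y}(w^2-W^2).
$$

While $w>W$, we have $w>v$ and

$$
Y^{5/2}\dot E_X=(\Omega_0-m^2\Omega)w+\frac{2g\eta(w-v)}{(1+x)^2}>0.
$$

Thus $w>W$ persists, with $\dot X$ bounded below by a positive constant. A bounded orbit must then reach the diagonal with $w>\sqrt2/m$, a contradiction. Time reversal excludes $w<-W$. ∎

## 3. Triple collision manifold

The flow on the TCM is the zero-energy flow modulo scaling. We use the following facts from McGehee (1974), whose construction applies unchanged to (1) (Sano, 2003).

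- There are two hyperbolic critical points $c$ and $d$, both on the diagonal. They are saddles on the TCM.
- Every orbit ending in triple collision tends to $c$. The unstable manifold of $c$ is one-dimensional and lies in the TCM.
- An orbit on the TCM which tends to no critical point winds around an arm, and its scaled radial velocity tends to $+\infty$. At double collisions this velocity is a fixed positive multiple of our $v$.

Write $\Lambda=Q_2-Q_1=\Sigma\sin\varphi$, continuing $\varphi$ through the collisions. In suitable units,

$$
L=\tfrac12(\dot\Sigma^2+m\dot\Lambda^2)+\frac{1+g\eta\sin^2\varphi}{2\Sigma\cos^2\varphi}.
$$

Put $f=\Sigma^{-1/2}(\Sigma\dot\Sigma+m\Lambda\dot\Lambda)$ and $p=\frac m2\Sigma^{1/2}\dot\Lambda\cos\varphi$. The zero-energy relation becomes

$$
F=(f\cos\varphi-2p\sin\varphi)^2+\frac{4p^2}m-1-g\eta\sin^2\varphi=0. \tag{4}
$$

With $dt=4\Sigma^{3/2}\cos^2\varphi\,ds$, the flow is

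$$
\varphi_s=F_p,\qquad f_s=pF_p,\qquad p_s=-F_\varphi-pF_f.
$$

The diagonal is $\varphi\in\pi\mathbb Z$, and $|f|\le1$ there. The points $c$ and $d$ have $f=-1$ and $f=1$.

If $|f|\le1$, then $F|_{p=0}<0$ except at $c$ and $d$. Convexity in $p$ gives $f_s>0$. Hence the unstable branch of $c$ which leaves $\varphi=0$ to the right is initially a graph $f(\varphi)$. It solves

$$
\frac{df}{d\varphi}=p_+(\varphi,f),\qquad f=-1+k\varphi^2+\cdots,\qquad \frac{16k^2}m+6k=g,\quad k>0, \tag{5}
$$

where $p_+$ is the positive root of (4). The graph reaches $f=1$ at a finite value $\varphi=\Phi$. There the branch either ends at $d$ or leaves $\{f\le1\}$ for ever.

We measure the winding by the number $\mathcal N$ of crossings of the diagonal. This is the number of integers $l\ge1$ with $l\pi<\Phi$.

**Property 3.1:** $\mathcal N$ is a non-increasing function of $\xi$. There is a unique $\xi_*(Z)$ for which the branch joins $c$ to $d$ with one crossing. We have $\mathcal N\ge2$ for $\xi<\xi_*$, while for $\xi>\xi_*$ the branch has $\mathcal N=1$ and runs up an arm. Moreover $\xi_*(Z)<12Z$.

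*Proof.* Both $k$ and $p_+$ increase strictly with $m$. By comparison, so does $f(\varphi)$. This proves the first statement.

The function $-\cos\varphi$ is a strict supersolution of (5) on $(0,\pi)$, and $k<1/2$. Thus $\Phi\ge\pi$ and $f(\pi/2)<0$. By symmetry, the stable branch entering $d$ at $\varphi=l\pi$ from the left is $-f(l\pi-\varphi)$. So $\Phi=\pi$ would force $f(\pi/2)=0$, and therefore $\Phi>\pi$. Comparison with the stable branch for $l=2$ shows that $2\pi-\Phi$ has the sign of $f(\pi)$.

The value $f(\pi)$ is continuous and strictly increasing in $\xi$. It is negative for small $\xi$, because $p_+\le\sqrt{mg}/2$. It remains to show that it is positive for $\xi\ge12Z$.

Put $y=\sin^2(\varphi/2)$ and $z=1-y$. Insert the function $-(1-\delta y)\cos(\varphi/2)$ and its derivative into (4). We obtain

$$
\begin{aligned}
F/y&=2\delta z(4z-1)+\delta^2yz(4z-1)^2-\delta^2+6\delta(1+\delta)z+9\delta^2z^2/m-4g\eta z\\
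&<z(12\delta+26\delta^2-4g\eta)\le0,
\end{aligned}
$$

since $4g\eta=4/(4Z-1)\ge12\delta/(1-4\delta)$. The inequality remains strict as $\varphi\to0$, so the quadratic coefficient of this function is less than $k$. It is therefore a strict subsolution starting below $f$. It vanishes at $\pi$, and so $f(\pi)>0$. ∎

To describe large $Z$, we define

$$
M_n=\int_0^1\frac{y^{n-1/6}\,dy}{(1-y)^{1/2}(3-2y)^{4/3}},\qquad \kappa_*=\frac{2M_0}{M_0-M_1}. \tag{6}
$$

**Property 3.2:** $\xi_*(Z)/Z\to\kappa_*$ as $Z\to\infty$, and $8.3<\kappa_*<8.4$.

*Proof.* The unstable manifold depends smoothly on $(1/\xi,\eta)$. At $(0,0)$ it is $f=-\cos(\varphi/2)$. Its first variation $f_1=O(\varphi^2)$ satisfies

$$
4(3-2y)\sin\tfrac\varphi2\;\frac{df_1}{d\varphi}-2\cos\tfrac\varphi2\cos\varphi\;f_1=y\Big(4\eta(1-y)-\frac2\xi\Big).
$$

The homogeneous solution is $[(3-2y)\sin(\varphi/2)]^{1/3}$. Variation of constants gives

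$$
f_1(\pi)=\eta(M_0-M_1)-\frac{M_0}{2\xi}.
$$

The limit follows from the implicit function theorem.

Integrating the derivative of $y^{n+5/6}(1-y)^{1/2}(3-2y)^{-1/3}$ shows that $R_n=M_{n+1}/M_n$ obeys

$$
R_n=\frac{6n+5}{(n+1)(10-4R_{n+1})}.
$$

Starting from $0<R_{12}<1$, we get $0.7595<R_0<0.7615$. Since $\kappa_*=2/(1-R_0)$, the bounds follow. ∎

**Remark:** Sano's numerical values for this transition are $6.4,\ 15.0,\ 23.5,\ 32.0,\ 40.4$ for $Z=1,\dots,5$. Their increments are close to $\kappa_*$. For the gravitational problem, masses with such connections were studied by Simó (1980).

## 4. Symbolic dynamics and hyperbolicity

We first show that the transition on the TCM controls the admissible words. The idea of deducing completeness from the zero-energy flow is that of Bai, Gu and Yuan (1998).

**Property 4.1:** If $\xi>\xi_*(Z)$, every finite word in the symbols $1,2$ occurs along some orbit of (1).

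*Proof.* At fixed negative energy $X$ is bounded, and $\ddot\Sigma\le-m/X^2$ between collisions. So every orbit has a next collision, double or triple.

Suppose that an orbit ends in triple collision after the word $\mathbf n$. A nearby orbit either does the same, or follows an unstable branch of $c$ until $v>\sqrt2$. By Properties 3.1 and 2.2, its future sequence in the second case is $\mathbf n12^\infty$ or $\mathbf n21^\infty$.

Call a path of non-collision initial conditions an $\mathbf n$-*arc* if all its sequences begin with $\mathbf n$, and its ends have the sequences $\mathbf n1^\infty$ and $\mathbf n2^\infty$. An arc for the empty word exists, by Property 2.2 and the connectedness of the non-collision part of the energy surface.

On an $\mathbf n$-arc, the sets where the sequence begins with $\mathbf n1$ and with $\mathbf n2$ are open and disjoint. Take the component of the first set which contains the end $\mathbf n1^\infty$. It terminates at an orbit having a triple collision just after $\mathbf n$. Near that orbit, the sequences in the component are $\mathbf n12^\infty$. Thus every $\mathbf n$-arc contains an $\mathbf n1$-arc, and likewise an $\mathbf n2$-arc. Induction completes the proof. ∎

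### 4.1. The case of $\xi=\kappa Z$ with $\kappa<\kappa_*$

**Property 4.2:** Fix $0<\kappa<\kappa_*$. For all sufficiently large $Z$, the system with $\xi=\kappa Z$ has a non-hyperbolic periodic orbit with sequence $\dots1212\dots$. Hence $\liminf_{Z\to\infty}\xi_c(Z)/Z\ge\kappa_*$.

*Proof.* We apply the subharmonic method of Poincaré and Melnikov (Melnikov, 1963). Write

$$
H=e_1+e_2+\epsilon H_1,\qquad e_i=\frac{P_i^2}2-\frac1{Q_i},\qquad H_1=\frac{(P_1-P_2)^2}{2\kappa}+\frac1\Sigma.
$$

Let $\gamma(t)$ be the Kepler motion of energy $-1/2$ with collisions at $t\in2\pi\mathbb Z$. For $0<\vartheta<2\pi$, the unperturbed orbit $(\gamma(t),\gamma(t+\vartheta))$ avoids triple collision. Integration over one period gives

$$
\mathcal M(\vartheta)=\int H_1\,dt=\text{const}+\frac{I_1}{2\kappa}-\frac{I_2}4,
$$

$$
I_1=\int(P_1-P_2)^2dt,\qquad I_2=\int\frac{(Q_1-Q_2)^2}{Q_1Q_2\Sigma}\,dt.
$$

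Integrate over $|t|\le\pi$, put $t=\vartheta s$, and let $\vartheta\to0$. After multiplication by $\vartheta^{2/3}$, both integrands are uniformly $O(|s|^{-2/3}+|s+1|^{-2/3})$ for $|s|\le2$ and $O(|s|^{-8/3})$ for $|s|\ge2$. Hence $I_i\sim I_i^*\vartheta^{1/3}$, where $I_i^*$ is the same integral along the parabolic motions

$$
Q_1=(9s^2/2)^{1/3},\qquad Q_2=(9(s+1)^2/2)^{1/3}.
$$

By symmetry it suffices to take $s>-1/2$. Substitute $r^3=s/(s+1)$ and $y=(1-r)^2/(2+2r^2)$. The integrand of $I_1^*$ becomes a constant multiple of that of $M_0$, and the integrand of $I_2^*$ has the additional factor $1-y$. Thus $I_2^*=2I_1^*/\kappa_*$, and

$$
\mathcal M(\vartheta)-\mathcal M(0+)\sim\frac{I_1^*}2\Big(\frac1\kappa-\frac1{\kappa_*}\Big)\vartheta^{1/3}.
$$

Since $\mathcal M(2\pi-\vartheta)=\mathcal M(\vartheta)$, there are $\vartheta_1<\vartheta_2$ with $\mathcal M_\vartheta(\vartheta_1)>0>\mathcal M_\vartheta(\vartheta_2)$.

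Take the section $Q_1=\gamma(t_0)$, $P_1>0$, with $t_0>0$ small. As canonical coordinates use $e=e_2$ and $\vartheta$, where $\vartheta+t_0$ is the Kepler time of $(Q_2,P_2)$ since collision. The return map $\mathcal P$ is area-preserving, and smooth in $(e,\vartheta,\epsilon)$ near $\{-\frac12\}\times[\vartheta_1,\vartheta_2]\times\{0\}$. Let $(\Delta e,\Delta\vartheta)$ be its displacement.

At $\epsilon=0$ we have $\Delta e=0$ and $\Delta\vartheta=T(-1-e)-T(e)$, with $T(e)=2\pi(-2e)^{-3/2}$. So $\partial_e\Delta\vartheta<0$, and $\Delta\vartheta=0$ defines a curve $e=-\frac12+O(\epsilon)$. On this curve, Melnikov's formula gives

$$
\Delta e=\epsilon G(\vartheta,\epsilon),\qquad G(\vartheta,0)=-\mathcal M_\vartheta(\vartheta),
$$

with $G$ smooth. The formula is applied to the regularized Hamiltonian, whose $\epsilon$-derivative $Q_1Q_2H_1$ has the integral $\mathcal M$ in regularized time.

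For small $\epsilon$, the function $G$ changes sign from negative to positive, so it has a zero with $G_\vartheta\ge0$. At this fixed point,

$$
2-\operatorname{tr}D\mathcal P=\det(D\mathcal P-I)=-\epsilon\,G_\vartheta\,\partial_e\Delta\vartheta
$$

is non-negative and $O(\epsilon)$. The multipliers therefore lie on the unit circle. ∎

### 4.2. The case of $\xi\ge1000Z$

Let $\mathbf q=(X,Y)$ and $\mathsf M=\operatorname{diag}(m,1)$. A variation $(\mathbf x,\mathbf y)$ of position and momentum obeys $\dot{\mathbf x}=\mathsf M^{-1}\mathbf y$ and $\dot{\mathbf y}=\mathsf U\mathbf x$, where $\mathsf U$ is the Hessian of $U$. Put

$$
\theta=x\omega',\qquad \rho=\frac1{mx\Omega},\qquad \mu=1+\rho\omega,\qquad K=\mu(2\omega+\theta\mu).
$$

Square brackets after a symmetric matrix denote its quadratic form. Differentiating $\nabla U=-(m\Omega,\omega)/Y^2$, we find

$$
Y^3\,\mathsf U[(xz_1,z_2)]=\frac{2z_1^2}\rho+2\omega z_2^2+\theta(z_1-z_2)^2. \tag{7}
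$$

Thus $\mathsf U$ is positive definite.

For two functions $a(x)$ and $b(x)$, to be chosen below, define a symmetric matrix $S$ by

$$
S\nabla U=\dot{\mathbf q},\qquad S_{22}=-Y^2(\dot Y-j),\qquad j=a\dot X+b\dot Y.
$$

Our quadratic form is

$$
\mathcal Q=\mathbf y\cdot(\mathbf x-S\mathbf y).
$$

For variations tangent to the energy surface, $\nabla U\cdot(\mathbf x-S\mathbf y)=0$. Therefore

$$
\mathcal Q=\chi\zeta,\qquad \chi=(\mathbf x-S\mathbf y)_2,\qquad \zeta=y_2-\frac{\omega}{m\Omega}y_1.
$$

The linear forms $\chi$ and $\zeta$ vanish together exactly on the flow direction. So $\mathcal Q$ is a non-degenerate indefinite form on the *transverse plane*, the tangent space of the energy surface modulo the flow.

Differentiation gives

$$
\dot{\mathcal Q}=\mathsf U[\mathbf x-S\mathbf y]+\mathsf C[\mathbf y],\qquad \mathsf C=\mathsf M^{-1}-\dot S-S\mathsf US.
$$

The time derivative of $S\nabla U=\dot{\mathbf q}$ says that $\mathsf C\nabla U=0$. With $C=\mathsf C_{22}$, we obtain

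$$
\dot{\mathcal Q}=\mathsf U[\mathbf x-S\mathbf y]+C\zeta^2. \tag{8}
$$

Monotonicity is thus reduced to the scalar inequality $C>0$.

To compute $C$, we introduce the following functions of $x$ and a real variable $r$:

$$
\beta(r)=1-\omega+\omega r,\qquad \lambda(r)=1-r-\rho\beta(r),\qquad \Delta(r)=\theta\lambda-2\beta,\qquad h(r)=-\lambda\Delta.
$$

Using $\omega\lambda=1-\mu\beta$, we have

$$
h_r=2+2\mu\Delta,\qquad h_{rr}=-2K. \tag{9}
$$

By scale invariance we may evaluate $C$ at $Y=1$. Put $\ell=v-j$, $\tilde\beta=v-\omega\ell$ and $C_0=\beta(b)+\Omega a$. The second column of $S$ is $-(x\rho\tilde\beta,\ell)$, and

$$
1-\dot S_{22}=C_0-(w-xv)(a'w+b'v)+2v\ell.
$$

By (7),

$$
2v\ell-(S\mathsf US)_{22}=2\ell\tilde\beta-2\rho\tilde\beta^2-\theta(\ell-\rho\tilde\beta)^2=v^2h(j/v),
$$

where the last expression is read as a quadratic form in $(v,j)$. The term in $vw$ disappears from $C$ if

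$$
b'=xa'+a\,h_r(b). \tag{10}
$$

In that case,

$$
C=C_0+h(b+xa)\,v^2-(a'+Ka^2)(w^2-x^2v^2). \tag{11}
$$

The next statement is proved in the Appendix.

**Property 4.3:** If $\xi\ge1000Z$, there are $C^1$ functions $a=O(x^2)$ and $b$ on $[0,1]$ which satisfy (10) and

$$
a(1)-mb(1)=m\delta, \tag{12}
$$

and, for $0<x\le1$,

$$
0\le a'+Ka^2<C_0/W^2, \tag{13}
$$

$$
h(b+xa)+x^2C_0/W^2\ge0. \tag{14}
$$

We can now prove the main result.

**Property 4.4: Let $Z\ge1$ and $\xi\ge1000Z$. Then every periodic orbit of (1) is hyperbolic, and every compact invariant set is uniformly hyperbolic.**

*Proof.* Take $a,b$ from Property 4.3. On a compact invariant set, Property 2.2 applies. For $0<x<1$ we have $W^2>x^2v^2$, so (11), (13) and (14) give

$$
C>C_0+h(b+xa)v^2-\frac{C_0}{W^2}(W^2-x^2v^2)\ge0.
$$

By (8), $\dot{\mathcal Q}>0$ on non-zero transverse vectors, except at the isolated times when $x=0$ or $x=1$. We check that $\mathcal Q$ is continuous there.

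Near a double collision, $(1/\dot X,Y,\dot Y)$ are smooth coordinates on the regularized energy surface, and the flow is transverse to the level sets of $1/\dot X$. Indeed, $1/\dot X$ is the Levi-Civita coordinate multiplied by a smooth non-vanishing factor. Represent a transverse vector by a variation which leaves $1/\dot X$ fixed. Then $y_1=0$ and

$$
\mathcal Q=y_2\big(x_2+Y^2[(1-b)\dot Y-a\dot X]\,y_2\big).
$$

This is continuous and non-degenerate at $X=0$, because $a\dot X=O(X^{3/2})$.

On the diagonal, the forms $S$ belonging to the two sides both satisfy $S\nabla U=\dot{\mathbf q}$. It suffices to compare them on the covector $\nu=dX-dY=\pm(dQ_1-dQ_2)$, which is independent of $\nabla U$. At $x=1$,

$$
S[\nu]=Y^2\big[(1+1/m)^2j-\dot X/m-\dot Y\big].
$$

By (12), this vanishes for $(\dot X,\dot Y)=(1,-m)$. It is therefore a fixed multiple of $Y^2(m\dot X+\dot Y)=Y^2\dot\Sigma$, which has the same value on both sides.

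So $\mathcal Q$ is continuous and strictly increasing. Let $\mathcal T$ be the linearized time-one map of the regularized flow on the transverse planes. By compactness there are $k_1,k_2>0$ with

$$
\mathcal Q(\mathcal T\mathbf z)-\mathcal Q(\mathbf z)\ge k_1|\mathbf z|^2\ge k_2|\mathcal Q(\mathbf z)|.
$$

The cone $\mathcal Q\ge0$ is thus strictly invariant and exponentially expanded by $\mathcal T$. The same holds for the cone $\mathcal Q\le0$ under $\mathcal T^{-1}$. This is the cone criterion for uniform hyperbolicity. In particular, the monodromy matrix of a periodic orbit has determinant one and an exponentially growing vector, so its multipliers are real and off the unit circle. ∎

## 5. Experimental aspect

Atomic nuclei have $\xi>1836Z$. Properties 4.1 and 4.4 therefore apply to H$^-$, He, Li$^+$ and all heavier two-electron ions, within the non-relativistic collinear model. Every collision word occurs, and there are no elliptic orbits or KAM tori, however small. The collinear stability determinant in the Gutzwiller formula is non-zero for every periodic orbit and all its repetitions.

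The muonium negative ion ($Z=1$, $\xi\approx207$) and doubly muonic helium ($Z=2$, $\xi\approx35$) satisfy $\xi>12Z$. They have no inadmissible words, but Property 4.4 does not cover them.

## 6. Summary

We have proved Sano's conjecture for every $Z\ge1$ and determined the order of growth of the critical mass ratio:

$$
\xi_c(Z)\le1000Z,\qquad \liminf_{Z\to\infty}\frac{\xi_c(Z)}Z\ \ge\ \lim_{Z\to\infty}\frac{\xi_*(Z)}Z=\kappa_*>8.3 .
$$

Above the transition value $\xi_*(Z)$ on the TCM, all words are admissible. The constant $1000$ comes from our choice of quadratic form and is not expected to be optimal. We have not decided whether $\xi_c(Z)$ equals $\xi_*(Z)$.

## Appendix

Here we prove Property 4.3. The hypothesis gives $\delta\le0.004\eta\le0.001$, $m\ge0.998$ and $m^2\ge0.996$. Put

$$
u=\frac{1-x}{1+x},\qquad \sigma=1+u,\qquad \tau=1-u,\qquad n=\sigma^2-1.
$$

Then $x=\tau/\sigma$, $\ \tau^2\le x\le\tau$ and $\frac32u\tau\le xn\le\frac12$. Moreover

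$$
\omega_0=1-g\eta n,\qquad x^2\Omega_0=g(1-\eta\tau^2),\qquad \theta_0=g\eta\tau\sigma^2,\qquad W^2=\frac{2g(1-\eta\tau)}{m^2x}.
$$

The subscript $0$ on $\theta,\rho,\beta,\lambda,\Delta$ again means $\delta=0$.

We choose

$$
a=\eta\tau^2\alpha,\qquad \alpha=0.23+0.05u\tau+\epsilon(0.01+0.18u\tau^2),
$$

and let $b$ solve the linear equation (10) with the condition (12). We have $0<\alpha\le\min(0.28,\,0.24\sigma)$ and

$$
a'=\tfrac12\eta x\sigma^3\psi,\qquad \psi=0.46+0.05\tau(4u-1)+\epsilon\big(0.02+0.18\tau^2(5u-1)\big)>0.
$$

We shall compare $b/\eta$ with

$$
b_*=0.226+0.01\epsilon-(0.325+0.075\epsilon)(1-\tau^4)-0.03u.
$$

This function decreases in $u$, and satisfies $b_*\ge-0.194$ and $n+b_*>0$.

**Bounds on the coefficients.** Property 2.1 gives $x/g\le\rho_0\le\rho\le x/m$. Hence

$$
\mu\le\frac2{m\sigma}<2.01,\qquad \eta xn\le\rho(1-\omega)\le\frac{g\eta xn+2g\delta}m<0.17. \tag{A1}
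$$

In particular, $\lambda(r)=1-\rho(1-\omega)-\mu r$ is positive for $r\le0.35$. Also

$$
K\le\frac4{m^2\sigma}\Big(\omega_0+\frac{\theta_0}\sigma+2g\delta\Big)=\frac{4g}{m^2\sigma}(1-2\eta u\sigma+2\delta).
$$

Since $(1-\eta\tau)(1-2\eta u\sigma)\le1-\eta$, we get

$$
(1-\eta\tau)K\le4.03/\sigma. \tag{A2}
$$

For $\delta=0$, substitution gives the identity

$$
(1-\eta\tau^2)\Delta_0(\eta D)=\eta\big[(2-6g\eta u^2)(1-D)-\sigma^3\big].
$$

For $r=\eta D$ with $b_*\le D\le1$, we have $\beta\ge\beta_0\ge0$ and $0<\lambda\le\lambda_0\le1.05$. Thus $\Delta\le\Delta_0+2.1g\delta x$. Using $gx(1-\eta\tau^2)\le1$, we obtain

$$
(1-\eta\tau^2)\Delta(\eta D)\le\eta\,\Theta(D),\qquad \Theta(D)=0.01+\big(2-\tfrac32\epsilon u^2\big)(1-D)-\sigma^3. \tag{A3}
$$

In particular,

$$
\Theta(b_*)\le\bar\Theta:=1.558+0.8(1-\tau^4)+0.06u-\sigma^3.
$$

**Three polynomial inequalities.** Put

$$
D_*=b_*+x\tau^2\alpha,\qquad \Gamma=n+(1-\eta\sigma^2)b_*+(1-\eta\tau^2)\sigma^2\alpha.
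$$

We claim that, for $0\le u\le1$ and $0\le\epsilon\le1$,

$$
\mathcal R:=\sigma^2\big[(1.3+0.3\epsilon)\tau^3+0.03\big]-\tau^2(\sigma\psi+4\alpha)\ \ge\ 0.65\,\epsilon\tau^2\max(\bar\Theta,0), \tag{A4}
$$

$$
\mathcal F:=0.996\,\Gamma-(1-\eta\tau)\sigma^3\psi-0.16\,\epsilon\tau^3>0, \tag{A5}
$$

$$
\mathcal G:=0.498\,\tau^3\Gamma-\sigma^3\Theta(D_*)>0. \tag{A6}
$$

Inequality (A4) is affine in $\epsilon$, so only $\epsilon=0$ and $\epsilon=1$ need checking. The other two are quadratic in $\epsilon$. We write

$$
\mathcal F=(1-\epsilon)^2\mathcal F_0+\epsilon(1-\epsilon)\mathcal F_1+\epsilon^2\mathcal F_2,\qquad
\mathcal G=(1-\epsilon)^2\mathcal G_0+2\epsilon(1-\epsilon)\mathcal G_1+\epsilon^2\mathcal G_2.
$$

A polynomial of degree $N$ in $u$ can be written as $\tau^N\sum_ic_iz^i$ with $z=u/\tau$. Multiplying out gives Table 1.

**Table 1.** Coefficients $c_0,\dots,c_N$. The first three rows are exact, and the others are rounded down.

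| Polynomial | Coefficients |
|---|---|
| $\mathcal R_{\epsilon=0}$ | $0,\ 0.56,\ 0.21,\ -1.09,\ 0.48,\ 0.12$ |
| $\mathcal R_{\epsilon=1}$ | $0.42,\ 0.72,\ 0.59,\ 0.02,\ -0.69,\ 0.6,\ 0.12$ |
| $\mathcal R_{\epsilon=1}-0.65\tau^2\bar\Theta$ | $0.0573,\ -0.8998,\ 2.9768,\ 6.7722,\ 2.9383,\ 0.6,\ 0.12$ |
| $\mathcal F_0$ | $0.044,\ -0.084,\ 0.659,\ 1.020,\ 0.127,\ 0.095$ |
| $\mathcal F_1$ | $0.097,\ 0.048,\ 0.636,\ 0.527,\ -0.142,\ 1.070,\ 0.135$ |
| $\mathcal F_2$ | $0.008,\ 0.085,\ 1.027,\ 1.839,\ 0.663,\ 0.715,\ 1.314,\ 0.104$ |

Each row has at most one negative entry $c_i$. Except in the third row,

$$
|c_i|<2\sqrt{c_{i-1}c_{i+1}}+2\sqrt{c_{i-2}c_{i+2}},
$$

with missing entries read as zero. The negative term is then absorbed by the inequality of arithmetic and geometric means. For the third row we use

$$
z^3\ge z^2/4-z/64\qquad(z\ge0). \tag{A7}
$$

This bounds the sum below by $0.0573-1.006z+4.669z^2$, which has negative discriminant. Thus (A4) and (A5) hold.

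Next expand the $\mathcal G_i$ in powers of $u$. In each, the coefficient of $u^4$ exceeds $24$, while the negative coefficients of higher powers total less than $11$ in absolute value. We may therefore drop all terms beyond $u^3$. Applying (A7) to $u$ gives

$$
\begin{aligned}
\mathcal G_0&\ge0.129-1.788u+5.65u^2+16.4u^3\ge0.129-2.045u+9.75u^2,\\
\mathcal G_1&\ge0.125-1.791u+5.10u^2+18.9u^3\ge0.125-2.087u+9.82u^2,\\
\mathcal G_2&\ge0.119-1.774u+4.55u^2+21.5u^3\ge0.119-2.110u+9.92u^2.
\end{aligned}
$$

The three quadratics have negative discriminants, which proves (A6).

**Bounds on $b$.** By (9), equation (10) reads

$$
-\frac{db}{du}=\eta x^2\big[\sigma\psi+4\alpha+4\alpha\mu\Delta(b)\big].
$$

By (A1), (A3) and $\alpha\le0.24\sigma$,

$$
4\alpha\mu\Delta(\eta b_*)\le0.65\,\epsilon\max(\bar\Theta,0).
$$

So (A4) says that $\eta b_*$ is a subsolution. At $u=0$ we have $b=a/m-\delta\ge\eta b_*$. Hence $b\ge\eta b_*$ everywhere.

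As long as $b\le0.35$, we have $\lambda(b)>0$ and $\beta(b)\le1$, so $h_r(b)\ge2-4\mu>-6.1$. Then $b'\ge-6.1a$. Since $a\le0.28\eta x$, integration from $x=1$ gives

$$
b\le\eta(0.241+0.854)<0.28.
$$

By continuation this holds on all of $[0,1]$. Consequently,

$$
\eta D_*\le b+xa\le0.35. \tag{A8}
$$

**Proof of (13).** Property 2.1 and $b\ge\eta b_*$ give $C_0\ge g\eta\Gamma>0$. Therefore

$$
\frac{C_0}{W^2}\ge\frac{0.498\,\eta x\,\Gamma}{1-\eta\tau}. \tag{A9}
$$

On the other hand, by (A2) and $\alpha\le0.28$,

$$
0\le a'+Ka^2=\frac{\eta x}2\big(\sigma^3\psi+2\eta K\sigma\tau^3\alpha^2\big)\le\frac{\eta x}2\Big(\sigma^3\psi+\frac{0.16\,\epsilon\tau^3}{1-\eta\tau}\Big).
$$

Now (13) follows from (A5).

**Proof of (14).** Evaluate $\lambda$, $\Delta$ and $h=-\lambda\Delta$ at $r=b+xa$. By (A8), $\lambda>0$. If $\Delta\le0$, then $h\ge0$ and (14) holds.

Suppose that $\Delta>0$. Since $\Delta$ decreases in $r$, (A3) and (A8) give

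$$
0<\Delta\le\frac{\eta\,\Theta(D_*)}{1-\eta\tau^2}\le\frac{\eta\,\Theta(D_*)}{1-\eta\tau}.
$$

As $D_*\ge-0.194$, positivity of $\Theta(D_*)$ forces $\sigma^3<2.398$, so $u<0.34$.

For $u\le0.18$ we have $b_*>0$. For $0.18\le u\le0.34$ we have $b_*>-0.1$ and $xn>0.22$. In both cases (A1) gives $\rho(1-\omega)+\mu r\ge0$, that is, $\lambda\le1$. Combining this with (A9) and (A6), we find

$$
h+\frac{x^2C_0}{W^2}\ \ge\ \frac{\eta\,\big(0.498x^3\Gamma-\Theta(D_*)\big)}{1-\eta\tau}\ =\ \frac{\eta\,\mathcal G}{(1-\eta\tau)\sigma^3}\ >\ 0.
$$

This completes the proof of Property 4.3. ∎
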